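# A short proof of the pushforward formula for $p$-adic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojković and Poineau computed the radii of convergence of the pushforward of a differential equation along a finite étale morphism of Berkovich curves. We give a short proof of their theorem in full generality. The main step is a closed formula for the radii under an arbitrary finite étale cover of a disc by discs, in terms of the distances between the points of one fibre. Its proof uses only the factorisation of a power series and the ultrametric inequality.

## 1. Introduction

Let $\varphi\colon Y\to X$ be a finite étale morphism of quasi-smooth Berkovich curves, and let $E$ be a differential equation on $Y$. The problem is to express the radii of convergence of $\varphi_*E$ in terms of those of $E$.

**Previous results.** The answer for the Frobenius map is in [Ked, Theorem 10.5.1], and for residually separable maps in [PP, Lemma 3.23]. The general answer is due to Bojković and Poineau [BP, Theorem 3.6] and is Theorem A below. It is expressed through Temkin's profile function [Tem]. Their proof has three steps.

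1. The map induced on generic discs is *radial*, meaning that its profile is the same at all points [BP, Lemma 1.11]. The proof passes to a maximally complete field and uses a transitivity theorem for its automorphism group [PP, Corollary 2.20]. That theorem rests on the structure theory of maximally complete fields.
2. For radial maps, the components of the preimage of a disc are counted using multiplicities at non-rigid points [BP, Lemmas 1.3, 1.7, 1.8].
3. The multiplicity of each radius is found by an analysis of four cases [BP, Proposition 3.3, Corollary 3.5].

The simplest earlier argument I know is the one for the equivalent product formula [BP, Theorem 3.13]. It shortens step 3 but keeps steps 1 and 2. Another variant [BP, Remark 3.7] uses the theorem on decomposition by radii.

For maps of discs that need not be radial, Baldassarri and Bojković [BB] treat the trivial equation. Bojković [Boj] constructs optimal bases of solutions for a general pushforward, using the branching tree of a fibre and suitably "linked" optimal bases upstairs.

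**What is new.** We give a simpler proof of Theorem A, based on two observations.

* If one orders the fibre arbitrarily and labels each component of a preimage by its first point, the radii can simply be listed. This gives Theorem B, which needs no radiality and which I have not found in the literature. Together with a telescoping sum, it replaces steps 2 and 3.
* All rational points above a point $y$, over all fields, are base changes of a single point. This only requires extending an embedding to an algebraic closure, and it replaces step 1.

The proof uses no maximally complete fields, no multiplicities at non-rigid points, no decomposition theorem and no case analysis. No result of [BP] or [Tem] is used, and we prove that the invariants in the statement are well defined.

Beyond textbook facts, the only input is the existence of generic discs, (G) below, which is needed to define the radii. As in [BP], the starting point is that horizontal sections of $\varphi_*E$ on $U$ are horizontal sections of $E$ on $\varphi^{-1}(U)$.

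## 2. Definitions and statements

Let $k$ be an algebraically closed field of characteristic $0$, complete for a nontrivial nonarchimedean absolute value. The letters $K$ and $L$ denote complete algebraically closed extensions of $k$. Curves are quasi-smooth Berkovich curves. An *equation* is a vector bundle with connection.

### Distances and radii

An *open disc* over $K$ is a space isomorphic to $\{|T|<\rho\}$ for some real $\rho>0$. Let $W$ be a disjoint union of open discs. For $b\in W(K)$ and $z\in W$, put
$$d(z,b)=|(T-T(b))(z)|/\rho$$
if $z$ and $b$ lie in the same disc $\{|T|<\rho\}$, and put $d(z,b)=1$ otherwise. This distance is ultrametric.

The Schwarz lemma says that a function $g$ on an open disc with $|g|\le M$ and $g(b)=0$ satisfies $|g(z)|\le M\,d(z,b)$. In particular, $d$ does not depend on the coordinate $T$. All radii are measured with $d$. For $0<t\le1$, write
$$D(b,t)=\{z\in W: d(z,b)<t\}.$$

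Let $E$ be an equation of rank $r$ on $W$. The horizontal sections of $E$ on $D(b,t)$ form a subspace of the $r$-dimensional space of formal solutions at $b$. Let $h(E,b,t)$ be its dimension. As a function of $t$ it is nonincreasing and left-continuous, and it equals $r$ for small $t$ by Cauchy's theorem. The *radii* $R_1(E,b)\le\dots\le R_r(E,b)$ are the numbers in $(0,1]$ determined by
$$h(E,b,t)=\#\{i: R_i(E,b)\ge t\}\qquad(0<t\le 1).\tag{1}$$
This is a restatement of [BP, Definition 2.1].

### Generic discs

Let $x$ be a non-rigid point of a $k$-curve $X$, that is, a point of type 2, 3 or 4. The fibre of $X_K\to X$ above $x$ is the spectrum of $\mathscr H(x)\widehat\otimes_kK$.

> **(G)** The tensor norm on $\mathscr H(x)\widehat\otimes_kK$ is multiplicative [Poi, Corollaire 3.14], so it defines a point $\sigma(x)$ of the fibre. These points are compatible with morphisms: $\varphi_K(\sigma(y))=\sigma(\varphi(y))$ [PP, Lemma 2.9]. The point $\sigma(x)$ is not $K$-rational, and the connected components of its complement in the fibre are open discs, open in $X_K$ [PP, Theorem 2.15].

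These components are the *generic discs* above $x$. For a $K$-point $a$ above $x$, let $D_a$ be the generic disc containing $a$. The radii of an equation $E$ at $x$ are
$$R_i(E,x)=R_i(E_K|_{D_a},a).$$

### The theorem of Bojković and Poineau

Let $\varphi\colon Y\to X$ be a finite étale morphism of $k$-curves. Let $x\in X$ be non-rigid, let $a$ be a $K$-point above $x$, and let $y\in\varphi^{-1}(x)$. We shall see that $\varphi_K^{-1}(D_a)$ is a finite disjoint union of generic discs. Let $\mathfrak s^y$ be the number of these that lie above $y$, and let $G$ be one of them. Define two functions.

* The *profile* $f^y(t)$ is the radius of the image in $D_a$ of a closed disc of radius $t$ centred at a $K$-point of $G$. Put $f^y(1)=1$.
* $N^y(s)$ is the number of connected components of the preimage of $D(a,s)$ in $G$.

Let $s_1<\dots<s_{q-1}$ be the jumps of $N^y$ in $(0,1)$. Put $s_0=0$, $s_q=1$ and $\nu_l=N^y(s_l)$. For $R\in(0,1]$, choose $m$ with $s_m<f^y(R)\le s_{m+1}$. Let $F^y(R)$ be the multiset consisting of

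* $s_l$ with multiplicity $\nu_l-\nu_{l+1}$, for $1\le l\le m$, and
* $f^y(R)$ with multiplicity $\nu_{m+1}$.

**Theorem A** ([BP, Theorem 3.6]). *The invariants above do not depend on the choices made. If $E$ is an equation of rank $r$ on $Y$, then the multiset of radii of $\varphi_*E$ at $x$ is the union, over $y\in\varphi^{-1}(x)$ and $1\le i\le r$, of $\mathfrak s^y$ copies of $F^y(R_i(E,y))$.*

### The closed formula

Let $D$ be an open disc over $K$, let $W$ be a disjoint union of open discs, and let $\psi\colon W\to D$ be finite étale. Fix $a\in D(K)$ and list its fibre $B=\{b_1,\dots,b_n\}$ in any order. Put
$$f_b(t)=\prod_{b'\in B}\max\bigl(t,d(b,b')\bigr)\quad(b\in B),\qquad \delta_1=1,\qquad \delta_j=\min_{l<j}d(b_j,b_l)\quad(j>1).$$
Each $f_b$ is an increasing homeomorphism of $[0,1]$, since the factor with $b'=b$ is $t$. (This product has the familiar shape of a Herbrand function; compare [Tem].)

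**Theorem B.** *If $E$ is an equation of rank $r$ on $W$, then the radii of $\psi_*E$ at $a$ are the $rn$ numbers*
$$f_{b_j}\Bigl(\min\bigl(\delta_j,\,R_i(E,b_j)\bigr)\Bigr),\qquad 1\le i\le r,\quad 1\le j\le n.$$

## 3. Proof of Theorem B

**Step 1: a product formula.** For every $z\in W$,
$$d(\psi(z),a)=\prod_{b\in B}d(z,b).\tag{2}$$
This is the nonarchimedean form of the classical fact that a proper map of discs is a Blaschke product.

To prove it, work on one component $G=\{|T|<\rho\}$ of $W$. Let $S$ be a coordinate on $D$ vanishing at $a$. The zeros of $\psi^*S$ on $G$ are the points of $B\cap G$, and they are simple because $\psi$ is étale. So
$$\psi^*S\Big/\prod_{b\in B\cap G}(T-T(b))$$
has no zeros on $G$, and therefore has constant absolute value. Thus (2) holds on $G$ up to a constant factor. As $|T(z)|\to\rho$, the right side of (2) tends to $1$. So does the left side, because $\psi$ is proper. The constant is therefore $1$.

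In particular, every component of $W$ meets $B$, since the left side of (2) is less than $1$.

**Step 2: the preimage of a disc.** Fix $s\in(0,1]$. For $b\in B$, put $t_b=f_b^{-1}(s)$ and $U_b=D(b,t_b)$. We claim that
$$\psi^{-1}(D(a,s))=\bigcup_{b\in B}U_b,\quad\text{and any two of the }U_b\text{ are equal or disjoint.}\tag{3}$$

We have $d(z,b')\le\max(d(z,b),d(b,b'))$. Equality holds for all $b'\in B$ when $b$ is a point of $B$ nearest to $z$. So (2) gives
$$d(\psi(z),a)=\min_{b\in B}f_b(d(z,b)),$$
which proves the first assertion.

Suppose that $U_b$ meets $U_c$, with $t_b\ge t_c$. Then $d(b,c)<t_b$, so $\max(t_b,d(b,b'))=\max(t_b,d(c,b'))$ for all $b'\in B$. Hence $f_c(t_b)=f_b(t_b)=s$. It follows that $t_c=t_b$ and $U_c=U_b$.

**Step 3: count each component at its first point.** By (3), the disc $U_{b_j}$ differs from all the discs $U_{b_l}$ with $l<j$ exactly when it contains no $b_l$ with $l<j$. In other words,
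$$\text{the discs }U_{b_j}\text{ with }\delta_j\ge t_{b_j}\text{ list the components of }\psi^{-1}(D(a,s))\text{ without repetition.}\tag{4}$$
The definition of $\psi_*E$ and (1) now give
$$
\begin{aligned}
h(\psi_*E,a,s)&=\sum_{j:\ \delta_j\ge t_{b_j}}h(E,b_j,t_{b_j})\\
&=\#\bigl\{(i,j):\min(\delta_j,R_i(E,b_j))\ge t_{b_j}\bigr\}\\
&=\#\bigl\{(i,j):f_{b_j}\bigl(\min(\delta_j,R_i(E,b_j))\bigr)\ge s\bigr\}.
\end{aligned}
$$
This holds for every $s$, so the theorem follows from (1). ∎

## 4. Two lemmas on generic discs

Let $\varphi\colon Y\to X$, $x$ and $a$ be as in Theorem A.

**Lemma 1.**

(i) *$\varphi_K^{-1}(D_a)$ is a disjoint union of generic discs.*

(ii) *Let $L/K$ be an extension and let $a'$ be the $L$-point above $a$. Then $D_{a'}$ is the base change of $D_a$.*

*Proof.* Both parts follow from one observation. *Let $G$ be an open disc over $K$ or over an extension of $K$. Let $u\colon G\to X_K$ be a morphism whose image lies above $x$, and which sends a rational point $b$ to $a$. Then $u(G)\subset D_a$.*

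To see this, choose a function $\tau$ on an affinoid domain containing $x$ with $\tau(x)\notin k$. This is possible because $x$ is not rigid. Put $g=\tau-\tau(a)$. Its image in $\mathscr H(x)\otimes_kK$ is nonzero, so its tensor norm $M$ is positive. We have $|g|\le M$ on the fibre above $x$, with equality at $\sigma(x)$. The Schwarz lemma gives
$$|g(u(z))|\le M\,d(z,b)<M\qquad(z\in G).$$
So the connected set $u(G)$ misses $\sigma(x)$, and hence lies in $D_a$.

(i) The points $\sigma(y)$, for $y\in\varphi^{-1}(x)$, map to $\sigma(x)\notin D_a$. So $\varphi_K^{-1}(D_a)$ is covered by generic discs. Each generic disc above such a $y$ contains a $K$-point, so by the observation it maps into a single generic disc above $x$.

(ii) The observation over $L$ shows that the base change of $D_a$ lies in $D_{a'}$. Applied to the projection $D_{a'}\to X_K$, it gives the reverse inclusion. ∎

**Lemma 2.** *Let $E$ be an equation on $Y$, and let $b$ be a $K$-point above a non-rigid point $y\in Y$. The radii $R_i(E_K|_{D_b},b)$ and the multiset*
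$$\{d(b,b') : \varphi_K(b')=\varphi_K(b)\}$$
*depend only on $y$, and not on $K$ or $b$.*

*Proof.* Let $C$ be a completed algebraic closure of $\mathscr H(y)$, and let $b_0$ be the tautological $C$-point above $y$. The point $b$ is given by an isometric embedding $\mathscr H(y)\to K$. Since $K$ is complete and algebraically closed, this extends to an isometric embedding $C\to K$.

Along this embedding, $b$ is the base change of $b_0$. The fibre of $\varphi_K$ through $b$ is the base change of the fibre of $\varphi_C$ through $b_0$. By Lemma 1(ii), applied to $Y$, the same holds for the generic discs containing the points of these fibres. So the distances at $b$ are those at $b_0$.

It remains to check that base change of a disc preserves radii. Write a formal solution at $b$ as a finite sum $v=\sum\lambda_\alpha v_\alpha$, where the $v_\alpha$ are formal solutions at $b_0$ and the $\lambda_\alpha\in K$ are linearly independent over $C$. All norms on a finite-dimensional $C$-vector space are equivalent. So for $c_\alpha\in C$, the number $|\sum\lambda_\alpha c_\alpha|$ is bounded above and below by fixed positive multiples of $\max|c_\alpha|$.

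On a closed disc around $b_0$, the bundle $E_C$ is free. Applying the estimate to Taylor coefficients in a basis shows that $v$ converges on this disc if and only if every $v_\alpha$ does. Closed discs exhaust $D(b_0,t)$, so $h(E_K,b,t)=h(E_C,b_0,t)$ for all $t$. ∎

In particular, the radii of an equation at a non-rigid point of any curve are well defined.

## 5. Proof of Theorem A

By Lemma 1(i), Section 3 applies to the restriction
$$\psi\colon W=\varphi_K^{-1}(D_a)\longrightarrow D_a$$
of $\varphi_K$. Pushforward by a finite morphism commutes with extension of scalars. So the radii of $\varphi_*E$ at $x$ are those of $\psi_*(E_K|_W)$ at $a$.

**The invariants.** Let $G$ be a component of $W$ above $y$, and let $b\in B\cap G$. The maximal point $z$ of the closed disc with centre $b$ and radius $t$ satisfies $d(z,b')=\max(t,d(b,b'))$. By (2), the image of this disc has radius $f_b(t)$. By Lemma 2, this function is the same for every $K$ and every $K$-point above $y$. So $f^y=f_b$ is well defined.

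Lemma 2 also shows that
$$\mu(t)=\#\bigl(B\cap D(b,t)\bigr)$$
depends only on $y$. The disc $G$ contains $\mu(1)$ points of $B$. By (3), each component of $G\cap\psi^{-1}(D(a,s))$ contains $\mu((f^y)^{-1}(s))$ of them. The points of $B$ above $y$ correspond to the $\mathscr H(x)$-embeddings of $\mathscr H(y)$ in $K$. Hence
$$N^y(s)=\frac{\mu(1)}{\mu((f^y)^{-1}(s))},\qquad \mathfrak s^y=\frac{[\mathscr H(y):\mathscr H(x)]}{\mu(1)}.$$
So these are well defined too, and $N^y$ is a nonincreasing, left-continuous step function.

**The formula.** By Theorem B and Lemma 2, the radii of $\varphi_*E$ at $x$ form the union of the multisets
$$\bigl\{f^y(\min(\delta_j,R)) : b_j\in G\bigr\}.\tag{5}$$
Here $y$ runs over $\varphi^{-1}(x)$, $G$ over the $\mathfrak s^y$ components of $W$ above $y$, and $R$ over $R_1(E,y),\dots,R_r(E,y)$.

It remains to see that (5) equals $F^y(R)$. We count the entries $\ge s$ in each, for $s\in(0,1]$. If $s>f^y(R)$, neither has any. Suppose that $s\le f^y(R)$, with $s\in(s_{l-1},s_l]$. By (4), the multiset (5) has $N^y(s)$ such entries. The multiset $F^y(R)$ has
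$$(\nu_l-\nu_{l+1})+\dots+(\nu_m-\nu_{m+1})+\nu_{m+1}=\nu_l=N^y(s)$$
such entries. So the two multisets are equal. ∎

## 6. Complements

**Frobenius.** Suppose that the residue characteristic is $p>0$, and take $\varphi(T)=T^p$ on the punctured line, at the Gauss point. The fibre consists of $p$ points at mutual distance $\omega=|p|^{1/(p-1)}$. So
$$f(t)=\max(|p|t,\,t^p),\qquad \delta_2=\dots=\delta_p=\omega.$$
By Theorem B, each radius $R$ of $E$ contributes $f(R)$ once and $f(\min(\omega,R))$ exactly $p-1$ times. This is [Ked, Theorem 10.5.1].

**The product form.** Put
$$P_{E,b}(t)=\prod_{i=1}^r\min\bigl(1,\,t/R_i(E,b)\bigr).$$
By (1), its left logarithmic slope at $t$ is $h(E,b,t)$. On a generic disc it is therefore the profile of the equation in the sense of [BP, §3.3].

**Corollary.** *In the setting of Theorem B,*
$$P_{\psi_*E,a}=\prod_{b\in B}P_{E,b}\circ f_b^{-1}.$$

*Proof.* Both sides are continuous, piecewise monomial, and equal to $1$ at $s=1$. The left logarithmic slope of $f_b$ at $t_b$ is $\#(B\cap U_b)$. So the right side has left logarithmic slope
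$$\sum_{b\in B}\frac{h(E,b,t_b)}{\#(B\cap U_b)}$$
at $s$. By (3), this sum equals $h(\psi_*E,a,s)$, which is the slope of the left side. ∎

On generic discs, Lemma 2 shows that the factors above a given $y$ coincide. We obtain [BP, Theorem 3.13]:
$$P_{\varphi_*E,x}=\prod_{y\in\varphi^{-1}(x)}\bigl(P_{E,y}\circ(f^y)^{-1}\bigr)^{[\mathscr H(y):\mathscr H(x)]}.$$

Finally, evaluating the corollary at small $s$ gives
$$\prod_{l=1}^{rn}R_l(\psi_*E,a)=\Bigl(\prod_{b\in B}\ \prod_{b'\in B\setminus\{b\}}d(b,b')\Bigr)^{r}\ \prod_{b\in B}\prod_{i=1}^rR_i(E,b).$$
This replaces the long computation in the proof of the height formula [BP, Theorem 4.7].
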